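\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{ques}[proposition]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\obs}{obs}

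\begin{document}

\title{\bf Boundary null controllability of degenerate parabolic systems with general coefficients and measurable control sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the system $\partial_tu=\sum_i\partial_i(a_i(x_i)\partial_iu)+Au$ in a cube, controlled through one face, on which it may degenerate. For $a_i(x)=x^{\alpha_i}$, Hern\'andez-Santamar\'ia, Majumdar and de Teresa showed that a Kalman rank condition characterizes null controllability by $L^2$ controls acting on an open part of the face. We obtain the same characterization with bounded controls, supported in an arbitrary space-time set of positive measure, and with coefficients that are only measurable. For a scalar equation with bounded data, controlled away from the edges, the condition $\int_0^1x(1-x)/a_i<\infty$ is necessary. It is sufficient once it is reinforced by a logarithm in all directions but one. A counterexample shows that the logarithm cannot be replaced by a smaller weight. For data in $L^2$ or $H^{-1}$ we compute the minimal control time, which can take any value in $[0,\infty]$.
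\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{System under study}

Let $d\ge1$, $\Omega=(0,1)^d$, $A\in\mathcal L(\C^n)$ and $B\in\mathcal L(\C^m;\C^n)$. We are interested in
\begin{equation}\label{sys}
\begin{cases}
\partial_tu=\sum_{i=1}^d\partial_i\big(a_i(x_i)\partial_iu\big)+Au&\text{in }(0,T)\times\Omega,\\
u(0)=u_0&\text{in }\Omega.
\end{cases}
\end{equation}
Throughout the paper the functions $a_i:(0,1)\to(0,\infty)$ are measurable, and
\begin{equation}\label{H0}
\frac1{a_i}\in L^1_{\rm loc}(0,1)\quad(1\le i\le d),\qquad \int_0^{1/2}\frac{x}{a_1(x)}\rd x<\infty .
\end{equation}
Each face $\{x_i=e\}$, $e\in\{0,1\}$, carries one boundary condition. The Neumann condition $a_i\partial_iu=0$ is always allowed. The Dirichlet condition $u=0$ is allowed when $1/a_i$ is integrable near $e$. On the face $\Gamma=\{0\}\times(0,1)^{d-1}$ the chosen condition is replaced by
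\begin{equation}\label{bc}
u=\mathbf 1_GBq\quad\text{(Dirichlet)},\qquad\text{or}\qquad -a_1\partial_1u=\mathbf 1_GBq\quad\text{(Neumann)},
\end{equation}
where $G\subset(0,T)\times\Gamma$ is measurable and $q$ is the control. The last requirement in \eqref{H0} only gives a meaning to \eqref{bc}: when it fails, no integrable function of $x_1$ has a nonzero flux at $0$.

We identify $\Gamma$ with $(0,1)^{d-1}$ and write $y=(x_2,\dots,x_d)$. If $d=1$, then $\Gamma$ is a point of mass one. The letter $K$ always denotes a compact subinterval of $(0,1)$ containing $1/2$. We say that $G$ \emph{avoids the edges} if $G\subset(0,T)\times K^{d-1}$ for some $K$. Solutions and the space $H^{-1}_a(\Omega)$ are defined in Section~\ref{sec:wp}.

\begin{definition}
Let $X$ be $L^\infty(\Omega)$, $L^2(\Omega)$ or $H^{-1}_a(\Omega)$. System \eqref{sys}, \eqref{bc} is \emph{null controllable in $X$ from $G$} if every $u_0\in X^n$ is driven to $u(T)=0$ by some $q\in L^1(G)^m$.
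\end{definition}

Thus our negative results exclude even integrable controls. Our positive results provide bounded ones.

\subsection{State of the art}

The starting point is the work of Hern\'andez-Santamar\'ia, Majumdar and de Teresa \cite{HMT}. They take $d=2$, $a_i(x)=x^{\alpha_i}$ with $\alpha_i\in[0,2)$, and $G=(0,T)\times\omega$ with $\omega$ open. They prove that null controllability in $H^{-1}_a(\Omega)$ with $L^2$ controls is equivalent to the Kalman condition of \cite{ABGT}, and they extend the scalar result to cubes. Following \cite{BBGO}, they combine the moment method in $x_1$ with the Lebeau--Robbiano method \cite{LR} in $x_2$. The first step relies on Bessel functions and the second on the spectral inequality of \cite{BPS}. General coefficients are left as an open problem in \cite[Section 6.5]{HMT}, because no spectral inequality is known for them.

The other works closest to ours fall into three groups.
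\begin{itemize}
\item \emph{One space dimension.} For power coefficients see \cite{CMV,Gueye}. Measurable coefficients bounded above and below are treated in \cite{AE,Zhu}. Degenerate measurable coefficients were reached by the flatness method in \cite{MRR}. For strong degeneracies, the most general result known to us is that of Benoit, Loyer and Rosier \cite{BLR}, who assume $x/a\in L^p(0,1)$ for some $p>1$.
\item \emph{Measurable control sets.} For the heat equation see \cite{AEWZ}. Internal observation from such sets was obtained recently for uniformly parabolic systems in \cite{FWYZ,CL}, and for a degenerate equation in \cite{YGGS}.
\item \emph{Higher dimensions.} Biorthogonal families in cylinders are constructed in \cite{ABGMT}, under a transverse spectral inequality with constant $e^{C\mu^\vartheta}$, $\vartheta<1$. A boundary observability inequality for a degenerate model is proved in \cite{YG}.
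\end{itemize}

\subsection{Statement of the main results}

The first assumption is
\begin{equation}\label{H1}\tag{H1}
\int_0^1\frac{x(1-x)}{a_i(x)}\rd x<\infty\qquad\text{for every }i .
\end{equation}
In Feller's terminology, every endpoint is a regular or an entrance boundary. For $j\ge1$ set
\[
I_j=\{x:2^{-j-1}<\min(x,1-x)\le2^{-j}\},\qquad \varepsilon_j(a)=\int_{I_j}\frac{x(1-x)}{a(x)}\rd x ,
\]
so that \eqref{H1} reads $\sum_j\varepsilon_j(a_i)<\infty$. The second assumption, which is void if $d=1$, is
\begin{equation}\label{H2}\tag{H2}
\sum_{j\ge1}\varepsilon_j(a_i)\log\Big(2+\frac1{\varepsilon_j(a_i)}\Big)<\infty\qquad\text{for every $i$, with at most one exception.}
\end{equation}
Under \eqref{H1} the operator $L_i=-\partial_x(a_i\partial_x)$ has a discrete and simple spectrum $\lambda_{i,1}<\lambda_{i,2}<\cdots$. The third assumption, which is void for a scalar equation, is
\begin{equation}\label{H3}\tag{H3}
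n=1\qquad\text{or}\qquad\liminf_{k\to\infty}(\lambda_{1,k+1}-\lambda_{1,k})>\operatorname{diam}(\spec A).
\end{equation}
It holds for every $A$ when $a_1(x)=x^{\alpha_1}$, $0\le\alpha_1<2$, since the gaps then tend to infinity \cite[Lemma 3.4]{HMT}.

Let $\mathbf L_k=\operatorname{diag}(A-\lambda_{1,1}I,\dots,A-\lambda_{1,k}I)$, and let $\mathbf B_k$ be the column made of $k$ copies of $B$. The Kalman condition is
\begin{equation}\label{K}\tag{K}
\operatorname{rank}\big[\mathbf B_k,\mathbf L_k\mathbf B_k,\dots,\mathbf L_k^{nk-1}\mathbf B_k\big]=nk\qquad\text{for every }k\ge1 .
\end{equation}
For $n=1$ it means $B\neq0$.

\begin{theorem}\label{thm:main}
Assume \eqref{H1}--\eqref{H3}. Let $T>0$ and let $G\subset(0,T)\times\Gamma$ have positive measure. The system is null controllable in $L^\infty(\Omega)$ from $G$ if and only if \eqref{K} holds. In that case the control can be chosen with $\norm{q}_{L^\infty(G)}\le C\norm{u_0}_{L^\infty(\Omega)}$.
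\end{theorem}

Unbounded data can concentrate near an uncontrolled face, and this may delay their control. Given a coefficient $a$ and $e\in\{0,1\}$, let $\Lambda_e(r)$ be the infimum of $\int a|f'|^2/\int|f|^2$ over the functions $f$ in the form domain of $-\partial_x(a\partial_x)$ that vanish for $|x-e|\ge r$. Put
\[
\cT_e(a)=\limsup_{r\to0}\frac{\log(1/r)}{2\Lambda_e(r)},\qquad
T_*=\max\big\{\cT_e(a_i):(i,e)\ne(1,0)\big\}\in[0,\infty].
\]
The controlled face does not contribute to $T_*$. Under \eqref{H1}, Lemma~\ref{lem:smooth} gives the explicit bounds
\begin{equation}\label{kappa}
\tfrac12\kappa(a)\le\cT_0(a)\le2\kappa(a),\qquad \kappa(a)=\limsup_{r\to0}\ r\log\frac1r\int_r^{1/2}\frac{\rd x}{a(x)},
\end{equation}
and the symmetric bounds hold at $e=1$.

\begin{theorem}\label{thm:time}
Assume \eqref{H1}.
\begin{enumerate}
\item[(i)] Suppose that \eqref{H2}, \eqref{H3} and \eqref{K} hold and that $G\cap\{t>T_*\}$ has positive measure. Then the system is null controllable in $H^{-1}_a(\Omega)$ from $G$, with $\norm q_{L^\infty(G)}\le C\norm{u_0}_{H_a^{-1}(\Omega)}$.
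\item[(ii)] If $T<T_*$ and $G$ avoids the edges, the system is not null controllable in $L^2(\Omega)$ from $G$.
\end{enumerate}
\end{theorem}

The following special case is easier to read.

\begin{corollary}\label{cor}
Assume \eqref{H3} and
\begin{equation}\label{simple}
\int_0^1\frac{x(1-x)}{a_i(x)}\log\frac1{x(1-x)}\rd x<\infty\qquad\text{for every }i .
\end{equation}
Let $T>0$ and $|G|>0$. Then \eqref{K} holds if and only if every $u_0\in H^{-1}_a(\Omega)^n$ can be driven to zero by a control in $L^\infty(G)^m$. This applies in particular to $a_i(x)=x^{\alpha_i}$, for all $\alpha_i\in[0,2)$, all $d$ and all $A$, $B$.
\end{corollary}

One would expect \eqref{H1} alone to be the exact condition for a scalar equation in every dimension. It is necessary, but it is not sufficient when $d=2$, and the logarithm in \eqref{H2} is optimal.

\begin{theorem}\label{thm:sharp}
\begin{enumerate}
\item[(i)] If the system is null controllable in $L^\infty(\Omega)$ from a set that avoids the edges, then \eqref{H1} holds.
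\item[(ii)] Let $d=2$, $n=m=1$, $A=0$, $B=1$. Let $\eta:[0,\infty)\to[0,\infty)$ be nondecreasing, with $\eta(t)=o(t\log(1/t))$ as $t\to0$. There exist $a_1,a_2\in C([0,1])\cap C^\infty(0,1)$ satisfying \eqref{H1} and $\sum_j\eta(\varepsilon_j(a_i))<\infty$, $i=1,2$, with the following property. With Dirichlet conditions at $x_i=0$ and Neumann conditions at $x_i=1$, null controllability in $L^\infty(\Omega)$ fails for every $T$ and every $G$ that avoids the edges.
\end{enumerate}
\end{theorem}

\begin{remark}
Some comments on these statements.
\begin{itemize}
\item Corollary~\ref{cor} contains the main theorems of \cite{HMT}. It also answers the question on general coefficients raised there: if the Dirichlet problem makes sense on the whole boundary, that is, if $1/a_i\in L^1(0,1)$, then \eqref{simple} holds.
\item By H\"older's inequality, \eqref{simple} is weaker than $x(1-x)/a_i\in L^p$ with $p>1$. For operators in pure divergence form we therefore go beyond \cite{BLR} already when $d=1$.
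\item Consider a scalar equation with $B\ne0$, and a set $G$ of positive measure that avoids the edges. Suppose that $d=1$, or that all coefficients but one are powers $x^{\alpha_i}$ with $\alpha_i\in[0,2)$. Then \eqref{H1} is necessary and sufficient for null controllability in $L^\infty(\Omega)$.
\item For $a_i(x)=x^2\log^{\beta_i}(\mathrm e/x)$ one has $\varepsilon_j(a_i)\asymp j^{-\beta_i}$. In any dimension, the scalar equation is then null controllable in $H_a^{-1}(\Omega)$ from such a set $G$ if and only if every $\beta_i>1$.
\item Section~\ref{sec:further} shows that $T_*$ takes every value in $[0,\infty]$ and that \eqref{H3} cannot be dropped from Theorem~\ref{thm:main}.
\end{itemize}
\end{remark}

\subsection{Strategy of the proof}

The route of \cite{BBGO,HMT} is closed at this level of generality. Our theorems cover coefficients for which the transverse spectral inequality fails even with a constant $e^{C\mu}$ (Section~\ref{sec:nospec}). We proceed as follows.
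\begin{itemize}
\item A state with frequencies at most $R$ is measured by the Cauchy data, at one point of $\Gamma$, of its observation and of the iterated derivatives of that observation. The corresponding expansions are those of the flatness method \cite{MRR}.
\item Two Remez-type inequalities, one in time and one in space, bound this seminorm by the observation on a measurable set. The cost is $e^{C\Psi_R}$ in time $\Psi_R/R$, where $\Psi_R$ counts one-dimensional eigenvalues. Each eigenvalue costs $\log R$ in $\Psi_R$, except in one direction, where the equation lets us use time derivatives instead. This explains \eqref{H2}.
\item The semigroup dissipates in these seminorms if the spectrum is cut at suitable points. We use divided differences here, as in the block moment method \cite{BBM}.
\item A Lebeau--Robbiano argument, run directly on the observation side as in \cite{Miller,AEWZ}, converges as soon as $\sum\Psi_R/R<\infty$ over dyadic $R$. The Kalman condition and the norm of the state enter only afterwards, when a loss $e^{o(R)}$ is harmless.
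\end{itemize}
For $d=n=1$ the iteration yields an estimate close to the Remez inequality for M\"untz spaces of Borwein and Erd\'elyi \cite{BE}.

\subsection{Paper organization}

Section~\ref{sec:wp} defines the solutions. Section~\ref{sec:1d} contains the one-dimensional estimates. The positive results are proved in Section~\ref{sec:multi} and the negative ones in Section~\ref{sec:neg}. Section~\ref{sec:further} gives examples and open problems. The appendix contains a completeness lemma.

\section{Functional framework and well-posedness}\label{sec:wp}

Let $V_i$ be the space of locally absolutely continuous $f\in L^2(0,1)$ that vanish at the Dirichlet endpoints and satisfy $\int a_i|f'|^2<\infty$. The form $\int a_i|f'|^2$ on $V_i$ is closed, densely defined and decreased by truncations. The associated self-adjoint operator $L_i\ge0$ therefore generates a positivity preserving semigroup $e^{-tL_i}$ of contractions of every $L^p(0,1)$.

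The domain of $L_i$ consists of the $f\in V_i$ such that $L_if=-(a_if')'\in L^2$ and $a_if'$ vanishes at the Neumann endpoints. Indeed, if $0$ is such an endpoint, then $a_if'=O(\sqrt x)$, whereas $\liminf_{x\to0}\sqrt x\,|g(x)|=0$ for every $g\in L^2$. So the boundary terms in an integration by parts vanish along a sequence. We use this observation several times.

We let $L_i$ act on the variable $x_i$. We write $H^1_a(\Omega)$ for the form domain of $L_1+\dots+L_d$ and $H^{-1}_a(\Omega)$ for its dual. For power coefficients these are the spaces $H^1_{\alpha,0}(\Omega)$ and $H^{-1}_\alpha(\Omega)$ of \cite{HMT}. The adjoint semigroup is $e^{-tP}$, where
\[
P_1=L_1-A^*,\qquad P_i=L_i\quad(i\ge2),\qquad P=P_1+\dots+P_d .
\]

Let $\cD_i=(1+L_i)^{-1}L^\infty(0,1)$. Let $\cD$ be the span of the products $\varphi_1(x_1)\cdots\varphi_d(x_d)w$ with $\varphi_i\in\cD_i$ and $w\in\C^n$. It is dense in $H^1_a(\Omega)^n$ and invariant under $e^{-tP}$. For $\varphi\in\cD_1$ set $\cO\varphi=\varphi(0)$ in the Neumann case and $\cO\varphi=(a_1\varphi')(0)$ in the Dirichlet case. Two integrations and \eqref{H0} show that the trace exists and that
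\begin{equation}\label{trace}
c\,\cO\varphi=\varphi(\tfrac12)+\int_0^{1/2}\frac1{a_1(x)}\int_0^xL_1\varphi(\xi)\rd\xi\rd x,
\end{equation}
with $c=1$ and $c=\int_0^{1/2}1/a_1$ respectively.

We say that a sequence converges \emph{boundedly} if it is bounded in $L^\infty$ and converges in $L^2$. By \eqref{trace}, the functional $\cO(1+L_1)^{-1}$ is bounded on $L^\infty(0,1)$ and continuous for bounded convergence. In particular $\cO e^{-tP}\varphi$ is bounded on $(0,T)\times\Gamma$ for every $\varphi\in\cD$.

\begin{definition}[Solution by transposition]
For $u_0\in H^{-1}_a(\Omega)^n$ and $q\in L^1(G)^m$, the state at time $s\in[0,T]$ is the functional on $\cD$ given by
\begin{equation}\label{transp}
\ip{u(s)}{\varphi}=\ip{u_0}{e^{-sP}\varphi}+\int_{G\cap\{t<s\}}\big(q,B^*\cO e^{-(s-t)P}\varphi\big)_{\C^m}\rd t\rd y .
\end{equation}
\end{definition}

Existence and uniqueness are immediate. When a solution by transposition with values in $H^{-1}_a(\Omega)^n$ exists, it coincides with this one, by the density of $\cD$.

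\begin{remark}
A test space smaller than the energy space used in \cite{HMT} is needed even for powers. If $a_1=x^{\alpha_1}$ with $1<\alpha_1<2$, the normalized eigenfunctions satisfy $|\phi_k(0)|\asymp k^{\nu+1/2}$, where $\nu=(\alpha_1-1)/(2-\alpha_1)$ \cite[Appendix]{HMT}. Hence $\int_0^T|\cO e^{-tL_1}\phi_k|^2\rd t\asymp k^{2\nu-1}$, which is not $O(\lambda_{1,k})$ when $\alpha_1>8/5$.
\end{remark}

Below, $|\cdot|$ is the maximum norm of a vector or matrix, and $\norm\cdot_p$ is the $L^p$ norm.

\section{One-dimensional estimates for degenerate operators}\label{sec:1d}

In this section $a$ is a single coefficient with $\int_0^1x(1-x)/a<\infty$, and we drop the index $i$.

\subsection{Spectral analysis}

Dyadic quantities such as $\varepsilon_j$ are known to govern the singular values of Hardy-type operators, see \cite{AJPR}. We need the following bounds.

\begin{lemma}\label{lem:count}
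The spectrum of $L$ is discrete. Its counting function $\mathcal N$ satisfies $\sum_{R\in2^\N}\mathcal N(R)/R<\infty$. If the series in \eqref{H2} converges for $a$, then $\sum_{R\in2^\N}\mathcal N(R)\log R/R<\infty$.
\end{lemma}

\begin{proof}
Let $\eta(t)=t$ or $\eta(t)=t\log(2+1/t)$. Both functions are increasing, concave and subadditive. It suffices to prove
\begin{equation}\label{tr}
\operatorname{tr}\eta\big((1+L)^{-1}\big)\le\eta(1)+C\sum_j\eta(\varepsilon_j),
\end{equation}
because the sums of $1/R$ and of $\log R/R$ over dyadic $R\ge\lambda$ are $O(\eta(1/(1+\lambda)))$ for the respective $\eta$.

Let $h_Q$ be the normalized Haar function of a dyadic interval $Q\subset(0,1)$. Its primitive is $H_Q(x)=|Q|^{-1/2}\operatorname{dist}(x,\mathbb R\setminus Q)$. For $f\in V$ we have $|\int fh_Q|^2\le\int a|f'|^2\int H_Q^2/a$. Therefore
\[
\ip{(1+L)^{-1}h_Q}{h_Q}\le\sum_jc_{Q,j},\qquad c_{Q,j}=\int_{I_j}H_Q^2/a .
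\]
Fix $j$ and a length $|Q|=2^{-p}$, and put $k=|p-j|$. On $I_j$ we have $H_Q^2\le2^{-j-k}\le2^{2-k}x(1-x)$. So the numbers $c_{Q,j}$ with $|Q|=2^{-p}$ add up to at most $2^{2-k}\varepsilon_j$, and at most $2^{k+1}$ of them are nonzero. By concavity,
\[
\sum_{|Q|=2^{-p}}\eta(c_{Q,j})\le2^{k+1}\eta(2^{1-2k}\varepsilon_j)\le C(k+1)2^{-k}\eta(\varepsilon_j).
\]
Jensen's inequality gives $\ip{\eta((1+L)^{-1})h}{h}\le\eta(\ip{(1+L)^{-1}h}{h})$ for every unit vector $h$. Summing over the Haar basis, which also contains the constant $1$, we obtain \eqref{tr}.
\end{proof}

Write $\ell_\xi f=(f(\xi),(af')(\xi))^\top$, $\ell=\ell_{1/2}$ and $\sigma(x)=\int_0^x\xi/a(\xi)\rd\xi$. The symbol $o(\varrho)$ refers to $\varrho\to\infty$ and is uniform in $z$ and $f$.

\begin{lemma}\label{lem:ode}
Let $\varrho\ge1$ and $|z|\le\varrho$, and consider the equation $-(af')'=zf$.
\begin{enumerate}
\item[(i)] Every solution satisfies $|\ell_xf|\le e^{C_K\sqrt\varrho}|\ell_\xi f|$ for $x,\xi\in K$.
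\item[(ii)] Every solution satisfies $\norm f_1\le e^{o(\varrho)}|\ell f|$.
\item[(iii)] There is a solution $\theta(\cdot,z)$ that satisfies the boundary condition at $0$ and $\cO\theta=1$. For each $c<1$ it is entire in $z$ with values in $L^\infty(0,c)$, and $\sup_{x<c}|\ell_x\theta(\cdot,z)|\le e^{o(\varrho)}$. In the Neumann case $|\theta(x,z)|\le e^{|z|\sigma(x)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F=af'$. The function $E=\sqrt\varrho|f|+|F|$ satisfies $|E'|\le\sqrt\varrho(1+1/a)E$. This gives (i). The same bound holds up to an endpoint near which $1/a$ is integrable, which proves (iii) in the Dirichlet case.

For $0<x<r$ we have
\[
\int_x^r|f|\le|f(r)|+\int_x^r\frac{\xi}{a(\xi)}|F(\xi)|\rd\xi,\qquad |F(x)|\le|F(r)|+\varrho\int_x^r|f| .
\]
Gronwall's lemma yields $\norm f_{L^1(0,r)}\le C\varrho e^{\varrho\sigma(r)}|\ell_rf|$. We argue in the same way near $1$ and use (i) on $[r,1-r]$. Since $\sigma(r)\to0$ as $r\to0$, (ii) follows.

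In the Neumann case we solve $\theta(x)=1-z\int_0^xa(\xi)^{-1}\big(\int_0^\xi\theta\big)\rd\xi$ by iteration. The $k$-th term of the series is bounded by $(|z|\sigma(x))^k/k!$. We use the resulting bound on $(0,r)$ and (i) on $[r,c]$, with $r$ arbitrarily small.
\end{proof}

Let $\phi_k$ be the normalized real eigenfunctions and let $\cE$ be their complex span. The Wronskian of $\phi_k$ and $\theta(\cdot,\lambda_k)$ is constant and tends to zero along a sequence $x\to0$. So $\phi_k$ is a multiple of $\theta(\cdot,\lambda_k)$, and the eigenvalues are simple. The same holds with the solution $\tilde\theta$ issued from the endpoint $1$. Hence $\phi_k$ is bounded and belongs to $(1+L)^{-1}L^\infty$.

Every solution of $-(af')'=zf$ can be written $f=\Theta_\xi(\cdot,z)\ell_\xi f$, where the row vector $\Theta_\xi(x,z)=\sum_kc^\xi_k(x)z^k$ is entire in $z$. By linearity,
\begin{equation}\label{exp}
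f=\sum_{k\ge0}c_k^\xi\,\ell_\xi L^kf\qquad(f\in\cE),
\end{equation}
and $\ell_x$ may be applied term by term. Lemma~\ref{lem:ode} and Cauchy's estimates give, for all $\varrho\ge1$,
\begin{equation}\label{coef}
|\ell_xc_k^\xi|\le e^{C_K\sqrt\varrho}\varrho^{-k}\quad(x,\xi\in K),\qquad \norm{c_k^{1/2}}_1\le e^{o(\varrho)}\varrho^{-k}.
\end{equation}

\subsection{Propagation of smallness from measurable sets}

The next lemma takes the place of analyticity in space. Its first step adapts the classical sublevel set argument behind van der Corput's lemma.

\begin{lemma}\label{lem:remez}
Let $\delta>0$, let $R$ be large in terms of $a,K,\delta$, and let $p$ be an integer with $R^{2/3}\le p\le R/44$. Suppose that $f\in\cE$ satisfies $|\ell L^kf|\le R^k$ for all $k\ge0$, and that $|f|\le R^{-180p}$ on a set $\omega\subset K$ with $|\omega|\ge\delta$. Then $|\ell L^kf|\le R^{-p}$ for $0\le k\le p$.
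\end{lemma}

\begin{proof}
It is enough to obtain the bound $\frac12R^{-p}$ for real $f$. Define $f_0=f$, $f_{2k+1}=af_{2k}'$ and $f_{2k+2}=f_{2k+1}'$. These functions are absolutely continuous on $K$. By \eqref{exp} and \eqref{coef} with $\varrho=2R$,
\begin{equation}\label{apriori}
|f_k|\le e^{Cp}R^{k/2}\quad\text{on }K .
\end{equation}
Let $\mathrm d\nu=\min(1,1/a)\rd x$. Since $a$ is finite, $\nu(\omega)\ge c(a,\delta)>0$. Split $K$ into $O(R)$ closed intervals $J$ with $\int_J(1+1/a)\le1/R$. We fix one of them with $\nu(\omega\cap J)\ge c/R$.

\smallskip
\textbf{Step 1. Each $f_k$ is small at some point of $J$.} We claim that
\begin{equation}\label{min}
b:=\min_J|f_k|\le R^{4k-180p}\qquad(0\le k\le R).
\end{equation}
We may assume $k\ge1$ and $b>0$. Since $f_j'$ is $f_{j+1}$ times a positive function, Rolle's argument shows that $f_j$ has at most $k-j$ zeros in $J$. For $j<k$, the interval $J$ is thus a union of at most $k$ intervals on which $f_j$ is monotone.

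Let $Z_j=\{x\in J:|f_j(x)|<bR^{-4(k-j)}\}$, so that $Z_k=\emptyset$. Monotonicity gives $\int_{Z_j}|f_j'|\le2kbR^{-4(k-j)}$. Outside $Z_{j+1}$ we have $|f_j'|\ge bR^{-4(k-j-1)}\min(1,1/a)$. Hence $\nu(Z_j\setminus Z_{j+1})\le2kR^{-4}$, and $\nu(Z_0)\le2R^{-2}<\nu(\omega\cap J)$. Some point of $\omega\cap J$ lies outside $Z_0$, which proves \eqref{min}.

\smallskip
\textbf{Step 2. Smallness on all of $J$.} Let $M_k=\max_J|f_k|$. By \eqref{min} and the choice of $J$, we have $M_k\le R^{4k-180p}+M_{k+1}/R$. We iterate up to the index $44p$ and use \eqref{apriori}. For $k<20p$ this gives
\[
M_k\le44pR^{-4p}+R^{k-44p}e^{Cp}R^{22p}\le e^{Cp}R^{-2p}.
\]

\textbf{Step 3. Return to the point $1/2$.} Take $\xi\in J$ and $k\le p$. Apply \eqref{exp} to $L^kf$, and \eqref{coef} with $\varrho=R^{4/3}\le p^2$. Step 2 controls the terms of index $j<9p$, and \eqref{apriori} controls the others:
\[
|\ell L^kf|\le e^{Cp}\Big(\sum_{j<9p}R^{-4j/3}R^{-2p}+\sum_{j\ge9p}R^{-4j/3}R^{k+j}\Big)\le e^{Cp}R^{-2p}\le\tfrac12R^{-p}.\qedhere
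\]
\end{proof}

\subsection{The smoothing time}

We now show that $\cT_0(a)$ is the time the semigroup needs to turn $L^1$ data located near $0$ into $L^2$ functions. The quantity $\kappa(a)$ is a boundary version of the one used by Bobkov and G\"otze \cite{BG} for logarithmic Sobolev inequalities. Symmetric statements hold at the endpoint $1$.

\begin{lemma}\label{lem:smooth}
\begin{enumerate}
\item[(i)] If $s>\cT_0(a)$, then $\sup_{(0,1/2)}|\phi_k|\le Ce^{s\lambda_k}$, and $\norm{e^{-sL}f}_2\le C\norm f_1$ for all $f$ vanishing on $(1/2,1)$.
\item[(ii)] Let $s,r_0>0$. If $\norm{e^{-sL}(1+L)^{-1}f}_2\le C\norm f_1$ for all bounded $f\ge0$ vanishing on $(r_0,1)$, then $s\ge\cT_0(a)$.
\item[(iii)] The bounds \eqref{kappa} hold. Moreover, $\cT_0(a)=0$ if $j\varepsilon_j(a)\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
At a Dirichlet endpoint we have $|f(x)|^2\le\int_0^xa^{-1}\int a|f'|^2$. Hence $\cT_0(a)=\kappa(a)=0$ and $|\phi_k|\le C\sqrt{\lambda_k}$ on $(0,1/2)$.

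(i) Consider a Neumann endpoint. Fix $s>s'>\cT_0(a)$. For large $\lambda$ put $r=e^{-2s\lambda}$ and $\varrho=s\lambda/s'$, so that $\Lambda_0(r)\ge\varrho$. Let $x<r$. If $\theta(x,z)=0$, then $\theta(\cdot,z)\mathbf 1_{(0,x)}$ belongs to $V$ and has Rayleigh quotient $z$, whence $z\ge\varrho$. So $z\mapsto\varrho\sigma(r)-\log|\theta(x,z)|$ is a nonnegative harmonic function in $|z|<\varrho$. Its value at $0$ is $\varrho\sigma(r)=o(\lambda)$. Harnack's inequality gives $|\theta(x,\lambda)|\ge e^{-o(\lambda)}$, and therefore $\norm{\theta(\cdot,\lambda)}_2\ge e^{-s\lambda-o(\lambda)}$.

By Lemma~\ref{lem:ode}(iii), $\sup_{(0,1/2)}|\phi_k|\le e^{s\lambda_k+o(\lambda_k)}$. Since $s>\cT_0(a)$ is arbitrary, the first claim follows. For either boundary condition, the second claim follows from the first one with a smaller $s$, because
\[
\norm{e^{-sL}f}_2^2\le\norm f_1^2\sum_ke^{-2s\lambda_k}\sup_{(0,1/2)}|\phi_k|^2 .
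\]

(ii) For $r<r_0$ choose a bounded $f\ge0$ in $V$ that vanishes on $[r,1)$, with $\norm f_2=1$ and $\int a|f'|^2\le\Lambda_0(r)+1$. The function $\lambda\mapsto e^{-2s\lambda}(1+\lambda)^{-2}$ is convex and decreasing. By Jensen's inequality,
\[
e^{-2s(\Lambda_0(r)+1)}(\Lambda_0(r)+2)^{-2}\le C\norm f_1^2\le Cr .
\]
We take logarithms and let $r\to0$.

(iii) Let $M(r)=\sup_{x<r}x\int_x^r1/a$. At a Neumann endpoint, Muckenhoupt's form of Hardy's inequality \cite{Muck} states that $M(r)\le1/\Lambda_0(r)\le4M(r)$. So it suffices to show that $\limsup_{r\to0}M(r)\log(1/r)=\kappa(a)$. The inequality $\le$ is clear. For the converse, take $r=x\log^2(1/x)$ and note that
\[
x\int_x^{1/2}\frac1a\le M(r)+\frac{\sigma(1/2)}{\log^2(1/x)},\qquad\log\frac1r\sim\log\frac1x .
\]
Finally, $\kappa(a)\le C\limsup_{J\to\infty}J\sum_{j\le J}2^{j-J}\varepsilon_j$, which is zero if $j\varepsilon_j\to0$.
\end{proof}

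\subsection{Analysis of the coupled operator}

Here $a=a_1$, and $P_1=L-A^*$ acts on $\cE\otimes\C^n$. This space is the direct sum of the generalized eigenspaces $F_z$ of $P_1$. They are finite-dimensional, and $(P_1-z)^n=0$ on $F_z$. The following lemma is the only place where \eqref{H3} and \eqref{K} enter the positive results.

\begin{lemma}\label{lem:kalman}
Assume \eqref{H3} and \eqref{K}. For $f\in\bigoplus_{|z|\le R/2}F_z$,
\[
\norm f_{L^1(0,1)}+\norm f_{L^\infty(0,1/2)}\le e^{o(R)}[f]_R,\qquad\text{where }[f]_R=\sup_{j\ge0}R^{-j}|B^*\cO P_1^jf| .
\]
\end{lemma}

For a polynomial $Q=\sum q_\beta\zeta^\beta$ in any number of variables we set $|Q|_R=\sum|q_\beta|R^{|\beta|}$. This norm is submultiplicative, and $[Q(P_1)f]_R\le|Q|_R[f]_R$.

\begin{proof}
Let $n=1$. Then $B\ne0$, so $|\cO L^jf|\le C(R+|A|)^j[f]_R$. Writing $\theta(\cdot,z)=\sum\theta_jz^j$, we have $f=\sum_j\theta_j\,\cO L^jf$. Lemma~\ref{lem:ode} and Cauchy's estimates on $|z|=2R$ give the result.

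Let $n\ge2$. Write $f=\sum_k\theta(\cdot,\lambda_k)w_k$ with $w_k\in\C^n$, and set $|f|_*=\sum|w_k|$. By Lemma~\ref{lem:ode} it suffices to show that $|f|_*\le e^{o(R)}[f]_R$. In the coordinates $(w_1,\dots,w_k)$, the operators $P_1$ and $B^*\cO$ become $-\mathbf L_k^*$ and $\mathbf B_k^*$. Hence \eqref{K} gives
\begin{equation}\label{hautus}
|g|_*\le C\max_{j<n}|B^*\cO(P_1-z)^jg|\qquad(g\in F_z).
\end{equation}
The constant does not depend on $z$. Indeed, by \eqref{H3}, all but finitely many $F_z$ have the form $\theta(\cdot,\lambda_k)\ker(A^*-\gamma)^n$ with $\gamma\in\spec A^*$, and on such a space $P_1-z=\gamma-A^*$.

Also by \eqref{H3}, the distinct eigenvalues of $P_1$ are uniformly separated. They lie in a horizontal strip, so the $j$-th closest one to a given eigenvalue $z$ is at distance at least $cj$. Let
\[
\pi_z(\zeta)=\prod_{z'\ne z,\ |z'|\le R/2}\frac{\zeta-z'}{z-z'},\qquad Q_z=1-(1-\pi_z^n)^n ,
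\]
where $z'$ runs over the distinct eigenvalues. The product has $N=o(R)$ factors by Lemma~\ref{lem:count}. Hence $|\pi_z|_R\le(CR)^N/N!\le e^{o(R)}$, and $|Q_z|_R\le e^{o(R)}$. The component of $f$ in $F_z$ is $Q_z(P_1)f$. We apply \eqref{hautus} to it and sum over $z$.
\end{proof}

\section{Boundary controllability of the degenerate system in $d$ dimensions}\label{sec:multi}

We assume \eqref{H1} and \eqref{H2}. Let $i_0$ be the exceptional index in \eqref{H2}, or any index if there is no exception. The letters $R$ and $S$ denote large powers of $2$. From now on $\cE=\cE_1\otimes\dots\otimes\cE_d\otimes\C^n\subset\cD$.

Let $N_i(R)$ be the number of eigenvalues of the one-dimensional operator $P_i$ in $|z|\le R/2$, counted with algebraic multiplicity. Set
\[
\Psi_R=R^{3/4}+N_{i_0}(R)+\log R\sum_{i\ne i_0}N_i(R),\qquad\tau_R=\frac{\Psi_R}R .
\]
Lemma~\ref{lem:count} gives
\begin{equation}\label{summable}
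\sum_R\tau_R<\infty,\qquad\text{and in particular }\Psi_R=o(R).
\end{equation}

We first choose where to cut the spectrum. Let $N=\sum_iN_i(R)\le\Psi_R$. By Chebyshev's theorem, the modulus of a monic polynomial of degree $N$ is at least $(l/4)^N$ somewhere on any interval of length $l$. So there is $\rho_{R/2}\in[R/8,R/6]$ with $\prod_z|\rho_{R/2}-\Re z|\ge(R/96)^N$, the product being over the $N$ eigenvalues just counted. Each factor is at most $R$. Consequently any $j$ of these eigenvalues satisfy
\begin{equation}\label{cut}
\prod_{l=1}^j|\rho_{R/2}-\Re z_l|\ge96^{-N}R^j .
\end{equation}

Let $\Pi_{i,R}$ be the spectral projection of $P_i$ for $\{\Re z<\rho_R\}$. Put $\Pi_R=\prod_i\Pi_{i,R}$ and $E_R=\Pi_R\cE$. Since $\rho_R\le R/3$, the eigenvalues of $P_i$ on $E_R$ lie in $|z|\le R/2$.

Let $\ell'$ be the map that applies $\ell$ in each of the variables $x_2,\dots,x_d$. Write $\cC=B^*\cO\ell'$ and $\bP^\beta=P_1^{\beta_1}\cdots P_d^{\beta_d}$. We equip $E_R$ with the finite seminorm
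\[
\norm v_R=\sup_{\beta\in\N_0^d}R^{-|\beta|}\,|\cC\bP^\beta v| .
\]
Clearly $\norm{Q(P_1,\dots,P_d)v}_R\le|Q|_R\norm v_R$ for every polynomial $Q$. Using \eqref{exp} and \eqref{coef} with $\varrho=2R$ in the variables $x_2,\dots,x_d$, we also get
\begin{equation}\label{local}
\sup_{K^{d-1}}|B^*\cO v|\le e^{C\sqrt R}\norm v_R\qquad(v\in E_R).
\end{equation}

Functions of $P_i$ are estimated as follows. Let $z_1,\dots,z_{N_i(R)}$ be the eigenvalues counted by $N_i(R)$. Let $F$ be entire, and let $\gamma$ be a simple closed contour of length at most $8R$ such that
\begin{equation}\label{contour}
\prod_{l\le j}|\zeta-z_l|\ge e^{-C\Psi_R}R^j\qquad(\zeta\in\gamma,\ j\le N_i(R)).
\end{equation}
Let $F_\gamma$ equal $F$ inside $\gamma$ and $0$ outside. On $E_R$ we have $F_\gamma(P_i)=Q(P_i)$, where $Q$ is the Hermite interpolant of $F_\gamma$ at the points $z_l$. In Newton's form,
\[
Q(\zeta)=\sum_{j=1}^{N_i(R)}\Big(\frac1{2\pi\mathrm i}\oint_\gamma\frac{F(w)\rd w}{\prod_{l\le j}(w-z_l)}\Big)\prod_{l<j}(\zeta-z_l).
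\]
Since $|\zeta-z_l|_R\le3R/2$, we obtain
\begin{equation}\label{newton}
\deg Q<N_i(R),\qquad|Q|_R\le e^{C\Psi_R}\sup_\gamma|F| .
\end{equation}

\subsection{Partial observability}

We need a version of Lemma~\ref{lem:remez} in several variables and a standard estimate in time.

\begin{lemma}\label{lem:multi}
Let $\delta>0$, let $R$ be large, and let $p\ge R^{2/3}$ be an integer with $360^{d-1}p\le R$. Suppose that $f\in\cE_2\otimes\dots\otimes\cE_d$ satisfies $|\ell'\bP^\beta f|\le R^{|\beta|}$ for all $\beta$ with $\beta_1=0$. Suppose also that $|f|\le R^{-360^{d-1}p}$ on a subset of $K^{d-1}$ of measure at least $\delta$. Then $|\ell'\bP^\beta f|\le R^{|\beta|-p}$ whenever $\beta_1=0$ and $\max_i\beta_i\le p$.
\end{lemma}

\begin{proof}
We argue by induction on $d$, the case $d=1$ being trivial. Put $p_1=360^{d-2}p$. For $y'=(x_3,\dots,x_d)$ in a set of measure at least $\delta/2$, the section of the given set has measure at least $\delta/2$. As in \eqref{local}, we have $|\ell L_2^kf(\cdot,y')|\le e^{C\sqrt R}R^k\le R^{k+p_1}$. Apply Lemma~\ref{lem:remez} to $R^{-p_1}f(\cdot,y')$ with the integer $2p_1$. It gives $|\ell L_2^kf(\cdot,y')|\le R^{-p_1}$ for these $y'$ and for $k\le p$. The induction hypothesis now applies to both components of $R^{-k}\ell L_2^kf$.
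\end{proof}

\begin{lemma}\label{lem:time}
If $F$ is entire, $E\subset[0,1]$, $|E|\ge\delta$ and $k\ge1$, then
\[
\sup_{|s|\le1}|F|\le(4\mathrm e/\delta)^k\sup_E|F|+2^{-k}\sup_{|s|=5}|F| .
\]
\end{lemma}

\begin{proof}
Interpolate $F$ at points $s_0<\dots<s_k$ of $\overline E$ with $s_{j+1}-s_j\ge\delta/k$. On the unit disc, the moduli of the Lagrange polynomials add up to at most $\sum_j(2k/\delta)^k/(j!(k-j)!)\le(4\mathrm e/\delta)^k$. Hermite's formula on $|s|=5$ bounds the remainder by $\frac54\,2^{-k-1}\sup_{|s|=5}|F|$.
\end{proof}

\begin{proposition}\label{prop:partial}
Given $\delta>0$ and $K$, there is $C$ with the following property. For large $R$ and every $G\subset[0,\tau_R]\times K^{d-1}$ with $|G|\ge\delta\tau_R$,
\[
\norm v_R\le e^{C\Psi_R}\int_G|B^*\cO e^{-tP}v|\rd t\rd y\qquad(v\in E_R).
\]
\end{proposition}

\begin{proof}
Write $\Psi=\Psi_R$, $\tau=\tau_R$ and $N_i=N_i(R)$.

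\smallskip
\textbf{Step 1. An algebraic reduction.} We claim that for every $\beta$ we have $R^{-|\beta|}\bP^\beta=Q_\beta(P,P_2,\dots,P_d)$ on $E_R$, where
\begin{equation}\label{reduction}
|Q_\beta|_R\le e^{C'\Psi},\qquad\deg_PQ_\beta\le\Psi,\qquad\deg_{P_i}Q_\beta\le\Psi/\log R\quad(i\ge2),
\end{equation}
and $C'$ does not depend on $\beta$ or $R$.

By \eqref{newton} on the circle $|\zeta|=R$, any power of $P_i/R$ can be replaced by a polynomial in $P_i$ of degree less than $N_i$ and norm at most $e^{C\Psi}$. We make four substitutions, in this order:
\begin{enumerate}
\item reduce the power of $P_{i_0}$ to degree less than $N_{i_0}$;
\item replace $P_{i_0}$ by $P-\sum_{i\ne i_0}P_i$;
\item reduce the powers of each $P_i$, $i\ne i_0$, to degree less than $N_i$;
\item if $i_0\ne1$, replace $P_1$ by $P-\sum_{i\ge2}P_i$.
\end{enumerate}
Each one multiplies the norm by at most $e^{C\Psi}$. The final degree is at most $\sum_iN_i$ in $P$, and at most $\sum_{i\ne i_0}N_i$ in each of $P_2,\dots,P_d$. This proves \eqref{reduction}.

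\smallskip
\textbf{Step 2. Smallness in time.} Put $C_0=C'+\log d+1$, $p=\lceil C_0\Psi/\log R\rceil$ and $C_1=2\cdot360^{d-1}C_0$. Let $\norm v_R=1$ and $g(t,y)=B^*\cO e^{-tP}v$. Suppose that $\int_G|g|\le e^{-C_2\Psi}$. We shall reach a contradiction when $C_2$ is large.

By \eqref{local}, $|g(t,y)|\le e^{C\Psi}$ for complex $|t|\le5\tau$ and $y\in K^{d-1}$. By Chebyshev's inequality, $|g|\le2e^{-C_2\Psi}/(\delta\tau)$ on a subset of $G$ of measure at least $\delta\tau/2$. The time sections of this subset have measure at least $\delta\tau/4$ for all $y$ in some $\omega\subset K^{d-1}$ with $|\omega|\ge\delta/4$.

For $y\in\omega$ we apply Lemma~\ref{lem:time} to the components of $s\mapsto g(\tau s,y)$. We take for $k$ a large multiple of $\lceil\Psi\rceil$, and then we take $C_2$ large. Since $1/\tau\le R$, we get $|g(t,y)|\le e^{-C_1\Psi}$ for $|t|\le\tau$. Cauchy's estimates give
\[
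|\partial_t^jg(0,y)|\le j!\,\tau^{-j}e^{-C_1\Psi}\le R^{j-360^{d-1}p}\qquad(j\le\Psi,\ y\in\omega).
\]

\textbf{Step 3. Smallness in space.} As $R^{3/4}\le\Psi=o(R)$, Lemma~\ref{lem:multi} applies to the components of $(dR)^{-j}\partial_t^jg(0,\cdot)$. We obtain
\[
|\cC P^j\bP^\beta v|\le d^{\Psi}e^{-C_0\Psi}R^{j+|\beta|}\qquad(j\le\Psi,\ \beta_1=0,\ \max_i\beta_i\le p).
\]
Together with \eqref{reduction}, this yields $\norm v_R\le e^{-\Psi}<1$, a contradiction.
\end{proof}

\subsection{Dissipation and recovery of the state}

\begin{proposition}\label{prop:diss}
For large $R$, $t\ge0$ and $v\in E_R$,
\[
\norm{e^{-tP}(1-\Pi_{R/2})v}_R\le e^{C\Psi_R-tR/16}\norm v_R .
\]
\end{proposition}

\begin{proof}
Take $F(\zeta)=e^{-t\zeta}$ and the boundaries of the two rectangles
\[
[\rho_{R/2},R]+\mathrm i[-R,R],\qquad[-R/(16d),\rho_{R/2}]+\mathrm i[-R,R].
\]
Condition \eqref{contour} holds on their common side by \eqref{cut}. It holds on the other sides because they are at distance at least $R/(32d)$ from the points $z_l$. By \eqref{newton}, the operators $e^{-tP_i}(1-\Pi_{i,R/2})$ and $e^{-tP_i}\Pi_{i,R/2}$ are bounded for $\norm\cdot_R$ by $e^{C\Psi_R-tR/8}$ and $e^{C\Psi_R+tR/(16d)}$ respectively. The operator $e^{-tP}(1-\Pi_{R/2})$ is a sum of $2^d-1$ products of $d$ such factors, and each product contains a factor of the first kind.
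\end{proof}

\begin{proposition}\label{prop:rec}
Assume \eqref{H3} and \eqref{K}. For $v\in E_R$ we have $\norm v_{L^1(\Omega)}\le e^{o(R)}\norm v_R$. For each fixed $s>T_*$ we also have $\norm{e^{-sP}v}_{L^2(\Omega)}\le e^{o(R)}\norm v_R$.
\end{proposition}

\begin{proof}
Expand $v$ by \eqref{exp} in $x_2,\dots,x_d$. For each $\beta$ with $\beta_1=0$ we get $2^{d-1}$ terms of the form $f(x_1)\prod_{i\ge2}c_i(x_i)$. Here $f$ is a $\C^n$-valued component of $\ell'\bP^\beta v$, so $[f]_R\le R^{|\beta|}\norm v_R$. Moreover $\norm{c_i}_1\le e^{o(R)}(2R)^{-\beta_i}$ by \eqref{coef}. Lemma~\ref{lem:kalman} and summation over $\beta$ give the first bound.

For the second bound we apply Lemma~\ref{lem:smooth}(i) at every endpoint $(i,e)\ne(1,0)$. It gives
\[
\norm{e^{-sL_i}c_i}_2\le C\norm{c_i}_1,\qquad\norm{e^{-sP_1}f}_2\le C\big(\norm f_{L^\infty(0,1/2)}+\norm f_1\big),
\]
and we sum in the same way.
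\end{proof}

\subsection{Lebeau--Robbiano approach}

\begin{theorem}\label{thm:obs}
Assume \eqref{H1}--\eqref{H3} and \eqref{K}. Let $G\subset(0,T)\times\Gamma$ have positive measure. Then
\begin{equation}\label{obs}
\norm{e^{-TP}\varphi}_{L^1(\Omega)}\le C\int_G|B^*\cO e^{-tP}\varphi|\rd t\rd y\qquad(\varphi\in\cE).
\end{equation}
If $G\cap\{t<T-T_*\}$ has positive measure, the norm on the left can be replaced by that of $H^1_a(\Omega)^n$.
\end{theorem}

\begin{proof}
After shrinking $G$, we may assume that $G\subset(0,T')\times K^{d-1}$ with $T'<T$, and with $T'<T-T_*$ in the second case. Put $v(t)=e^{-tP}\varphi$ and $\delta=|G|/(2T')$, and let $\mathcal I$ be the integral in \eqref{obs}.

Let $C_1$ be the constant of Proposition~\ref{prop:partial}. Let $C_2$ be the sum of the constants in \eqref{local} and Proposition~\ref{prop:diss}. Set $H=16(C_1+C_2+1)$. By \eqref{summable} we can fix a large $R_0$ such that
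\[
(H+1)\sum_{R\ge R_0}\tau_R<\frac{|G|}2,\qquad\sum_{R\ge R_0}e^{-\Psi_R}\le\frac12 .
\]

\textbf{Step 1. Choice of the time intervals.} Set $t_{R_0/2}=T'$. We construct times $t_R\ge0$, for $R\ge R_0$, such that
\begin{equation}\label{times}
t_R+(H+1)\tau_R\le t_{R/2},\qquad\big|G\cap\{t_R<t<t_R+\tau_R\}\big|\ge\delta\tau_R .
\end{equation}
The Lipschitz function $\Phi(s)=|G\cap\{t<s\}|-\delta s$ satisfies $\Phi(0)=0$, $\Phi'\le1$ and $\Phi(T')=|G|/2$. Assume inductively that $\Phi(t_{R/2})>(H+1)\sum_{S\ge R}\tau_S$. Let $s$ be a maximum point of $\Phi$ on $[0,t_{R/2}-H\tau_R]$. Then
\[
s\ge\Phi(s)\ge\Phi(t_{R/2})-H\tau_R>\tau_R .
\]
Put $t_R=s-\tau_R$. The inequality $\Phi(s)\ge\Phi(t_R)$ is the density bound in \eqref{times}. Also $\Phi(t_R)\ge\Phi(t_{R/2})-(H+1)\tau_R$, so the induction continues.

\smallskip
\textbf{Step 2. Absorption of the high frequencies.} Let $X_R=\norm{\Pi_Rv(t_R)}_R$. For $t\ge t_R$ we have the finite sum
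\begin{equation}\label{decomp}
v(t)=e^{-(t-t_R)P}\Pi_Rv(t_R)+\sum_{S>R}e^{-(t-t_S)P}(1-\Pi_{S/2})\Pi_Sv(t_S),
\end{equation}
in which $t-t_S\ge H\tau_S$. We apply Proposition~\ref{prop:partial} to the first term on $[t_R,t_R+\tau_R]$. We bound the observation of the other terms by \eqref{local} and Proposition~\ref{prop:diss}. This gives
\[
X_R\le e^{C_1\Psi_R}\Big(\mathcal I+\sum_{S>R}e^{(C_2-H/16)\Psi_S}X_S\Big).
\]
Let $Y=\sup_{R\ge R_0}e^{-C_1\Psi_R}X_R$. It is finite: $\varphi$ belongs to some $E_{R_1}$, and $X_R\le\sup_{t\le T}\norm{v(t)}_{R_1}$ for $R\ge R_1$. By the choice of $H$ and $R_0$ we have $Y\le\mathcal I+Y/2$. Thus
\[
X_R\le2e^{C_1\Psi_R}\mathcal I\qquad(R\ge R_0).
\]

\textbf{Step 3. Final estimate.} Let $T''>T'$, and use \eqref{decomp} with $R=R_0$ and $t=T''$. The first term has $\norm\cdot_{R_0}$-seminorm at most $e^{dR_0T''}X_{R_0}$. The term of index $S$ has $\norm\cdot_S$-seminorm at most $e^{C\Psi_S-(T''-T')S/16}\mathcal I$. Since $\Psi_S=o(S)$, Proposition~\ref{prop:rec} yields
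\[
\norm{v(T'')}_{L^1(\Omega)}\le C\mathcal I,\qquad\norm{v(T''+s)}_{L^2(\Omega)}\le C_s\mathcal I\quad(s>T_*).
\]
The choice $T''=T$ proves \eqref{obs}. In the second case we choose $T''>T'$ and $s>T_*$ with $T''+s<T$, and use that $e^{-tP}$ maps $L^2(\Omega)^n$ into $H^1_a(\Omega)^n$ for $t>0$.
\end{proof}

\subsection{Proof of the main controllability results}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:time}(i)]
Assume \eqref{K}, and apply Theorem~\ref{thm:obs} to the image of $G$ under $t\mapsto T-t$. The map
\[
\big(B^*\cO e^{-(T-t)P}\varphi\big)\big|_G\longmapsto-\ip{u_0}{e^{-TP}\varphi}\qquad(\varphi\in\cE)
\]
is then well defined on a subspace of $L^1(G)^m$. Its norm is at most $C\norm{u_0}_{L^\infty}$ in the first theorem and at most $C\norm{u_0}_{H^{-1}_a}$ in the second. By the Hahn--Banach theorem it is represented by some $q\in L^\infty(G)^m$ with the same bound. With this control, \eqref{transp} shows that $u(T)$ vanishes on $\cE$.

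Now take a product test function and freeze all its factors but the $i$-th, which we write as $(1+L_i)^{-1}h$. Then $h\mapsto\ip{u(T)}{\varphi}$ is bounded on $L^\infty(0,1)$ and continuous for bounded convergence. Applying Lemma~\ref{lem:complete} successively for $i=1,\dots,d$, we find that $u(T)$ vanishes on $\cD$.

The necessity of \eqref{K} is proved as in \cite{ABGT,HMT}. If \eqref{K} fails for some $k$, there is $w=(w_1,\dots,w_k)\ne0$ with $\mathbf B_k^*e^{t\mathbf L_k^*}w\equiv0$. Let $\varphi=\sum_{j\le k}\theta(x_1,\lambda_{1,j})w_j\prod_{i\ge2}\phi_{i,1}(x_i)$. Then $B^*\cO e^{-tP}\varphi\equiv0$. For the bounded datum $u_0=e^{-TP}\varphi$, formula \eqref{transp} gives $\ip{u(T)}\varphi\ne0$ for every control.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Condition \eqref{simple} means that $\sum_jj\varepsilon_j(a_i)<\infty$. So \eqref{H1} holds, and $T_*=0$ by Lemma~\ref{lem:smooth}(iii). Comparing $\varepsilon_j$ with $j^{-2}$ gives $\varepsilon_j\log(2+1/\varepsilon_j)\le(\varepsilon_j+j^{-2})\log(2+j^2)$, whence \eqref{H2}.
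\end{proof}

\section{Obstructions to null controllability}\label{sec:neg}

In this section $G\subset(0,T)\times K^{d-1}$. If the system is null controllable from $G$, then \eqref{transp} and the uniform boundedness principle give
\begin{equation}\label{necobs}
\norm{e^{-TP}\varphi}_{L^p(\Omega)}\le C\sup_{(0,T)\times K^{d-1}}|B^*\cO e^{-tP}\varphi|\qquad(\varphi\in\cD).
\end{equation}
Here $p=1$ for data in $L^\infty(\Omega)$, and $p=2$ for data in $L^2(\Omega)$.

\subsection{The integrability condition and the minimal time}

\begin{proof}[Proof of Theorems \ref{thm:time}(ii) and \ref{thm:sharp}(i)]
Fix $(i,e)\ne(1,0)$ and drop the index $i$. After a reflection we may assume $e=0$. If $i=1$, the trace $\cO$ is then $\varphi(1)$ or $-(a\varphi')(1)$. Choose $c>0$ such that $K\subset[2c,1-2c]$. Set $\obs(\varphi)=\sup_{[2c,1)}|\varphi|+|\cO\varphi|$, where the last term is present only if $i=1$. We test \eqref{necobs} on products whose other factors are fixed and nonzero, and get
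\begin{equation}\label{obs1d}
\norm{e^{-TL}h}_p\le C\sup_{0<t<T}\obs(e^{-tL}h)\qquad(h\in\cD_i).
\end{equation}

Let $r<c$, let $f\ge0$ be bounded and vanish on $(r,1)$, and put $h=(1+L)^{-1}f$. Then $\norm h_1\le\norm f_1$. Since $h=\int_0^\infty e^{-s}e^{-sL}f\rd s$, we also have $0\le e^{-tL}h\le e^th$. As $\cO$ is a positive functional, $\obs(e^{-tL}h)\le e^t\obs(h)$.

On $(r,1)$ the flux $F=-ah'$ satisfies $F'=-h\le0$, and $F(1)\ge0$ for either boundary condition. So $F$ and $h$ are nonnegative and nonincreasing there. It follows that $h(2c)\le c^{-1}\int_c^{2c}h\le F(c)/c$, and that $\obs(h)\le CF(c)$. For $r<x<c$ we have $h(x)\ge F(c)\int_x^c1/a$. Integrating over $(r,c)$, we conclude that
\begin{equation}\label{far}
\sup_{0\le t\le T}\obs(e^{-tL}h)\le C\norm f_1\Big(\int_r^c\frac{x-r}{a(x)}\rd x\Big)^{-1},
\end{equation}
with $C$ independent of $r$ and $f$.

Assume \eqref{H1} and $p=2$, and fix $r$. By \eqref{obs1d}, \eqref{far} and Lemma~\ref{lem:smooth}(ii), $T\ge\cT_e(a_i)$. This proves Theorem~\ref{thm:time}(ii).

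Assume now that \eqref{H1} fails. By \eqref{H0} it fails at some $(i,e)\ne(1,0)$, which is necessarily a Neumann endpoint. Take $f=r^{-1}\mathbf 1_{(0,r)}$. The right-hand side of \eqref{far} tends to $0$ as $r\to0$. Let $\chi(x)=\int_x^1b/a$, where $0\le b\in C_c^\infty(2c,1)$ and $\int b/a=1$. Then $\chi\in D(L)$, $0\le\chi\le1$, $\chi=1$ on $(0,2c)$ and $L\chi=b'$. Therefore, by \eqref{far},
\[
\norm{e^{-TL}h}_1\ge\int\chi e^{-TL}h=1-\int hb'-\int_0^T\!\!\int(e^{-tL}h)\,b'\longrightarrow1\qquad(r\to0).
\]
This contradicts \eqref{obs1d} with $p=1$ and proves Theorem~\ref{thm:sharp}(i).
\end{proof}

\subsection{Optimality of the logarithm}

We use the Dirichlet condition at $0$, the Neumann condition at $1$, and coefficients of the form
\begin{equation}\label{family}
\frac1{a(1-r)}=\frac1{\sqrt{r(1-r)}}+\frac1r\sum_{j\ge1}\frac{b_j(r)}{\nu_j},\qquad\nu_j>0,\quad\sum_j\frac1{\nu_j}<\infty .
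\end{equation}
The $b_j$ are smooth probability densities, compactly supported in pairwise different intervals $J_k=(2^{-k-1},2^{-k})$, $k\ge1$. Such an $a$ is smooth and positive in $(0,1)$ and tends to $0$ at both ends. We have $\varepsilon_k(a)\le C2^{-k}+1/\nu_j$ if $J_k$ carries $b_j$, and $\varepsilon_k(a)\le C2^{-k}$ otherwise. So $a$ satisfies \eqref{H1}. For $\eta$ as in Theorem~\ref{thm:sharp}, the series $\sum\eta(\varepsilon_k(a))$ converges as soon as $\sum\eta(2/\nu_j)$ does.

Integrating the equation over $(0,1)$ shows that every eigenvalue $\lambda$ satisfies
\begin{equation}\label{mass}
\int_0^1\theta(x,\lambda)\rd x=\frac1\lambda .
\end{equation}

\begin{lemma}\label{lem:prescribe}
Given $(\nu_j)$ as in \eqref{family} and numbers $\delta_j>0$, one can choose the $b_j$ so that $\operatorname{dist}(\nu_j,\spec L)\le\delta_j$ for all $j$.
\end{lemma}

\begin{proof}
Let $e_r=r^{-1/2}\mathbf 1_{(1-r,1)}$, so that $\ip{e_r}{e_{r'}}=\sqrt{r/r'}$ for $r\le r'$. Two integrations give
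\[
L^{-1}f=\int_0^1\ip f{e_r}\,e_r\,\frac{r\rd r}{a(1-r)} .
\]
Let $r_j$ be the midpoint of the interval $J_k$ that carries $b_j$. Then
\[
\norm{L^{-1}e_{r_j}-\nu_j^{-1}e_{r_j}}_2\le2\sqrt{r_j}+2\Big(\sum_l\frac1{\nu_l}\Big)\sup_{l\ne j}\ip{e_{r_l}}{e_{r_j}}+\frac2{\nu_j}\sup_{r\in\operatorname{supp}b_j}\norm{e_r-e_{r_j}}_2 .
\]
We first let $(r_j)$ decrease fast enough, and then concentrate each $b_j$ near $r_j$. In this way the right-hand side becomes smaller than any prescribed positive sequence. Since $L^{-1}$ is self-adjoint and $\norm{e_{r_j}}_2=1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(ii)]
We create many almost equal eigenvalues of $L_1+L_2$, and combine their eigenfunctions so that the trace vanishes to high order at $y=1/2$.

Put $N_0=0$ and $N_s=\lceil s\mu_s/\log\mu_s\rceil$ for $s\ge1$. By the assumption on $\eta$, we can let $\mu_s$ tend to infinity so fast that
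\begin{equation}\label{choice}
N_s\ge2N_{s-1},\qquad N_s\big(\mu_s^{-1}+\eta(2/\mu_s)\big)\le2^{-s}.
\end{equation}

\textbf{Step 1. The coefficient $a_2$.} In \eqref{family} take $b_j$ supported in $J_j$, and $\nu_j=\mu_s$ for $N_{s-1}<j\le N_s$. The required series converge by \eqref{choice}. Also $j\varepsilon_j(a_2)\to0$, so Lemma~\ref{lem:smooth} gives $\norm{\phi_{2,j}}_\infty\le Ce^{\lambda_{2,j}}$. The flux of $\phi_{2,j}$ is bounded by $\lambda_{2,j}$, because it vanishes at $1$.

Let $j-1,j,j+1$ belong to $(N_{s-1},N_s]$. In the variable $r=1-x$, consider the continuous function that equals $1$ on $J_j$, is an affine function of $\int\mathrm dx/a_2$ on $J_{j\pm1}$, and vanishes elsewhere. Its energy is at most $\mu_s(2^{1-j}+2^{-1-j})$, and its squared $L^2$ norm is at least $2^{-1-j}$. There are at least $M_s=\lfloor N_s/6\rfloor$ such functions with non-overlapping supports. By the min-max principle, $\lambda_{2,j}\le5\mu_s$ for $j\le M_s$.

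\smallskip
\textbf{Step 2. The coefficient $a_1$.} Now let the sequence $\nu$ list the numbers $6\mu_s-\lambda_{2,j}\ge\mu_s$, for $s\ge1$ and $j\le M_s$. The required series again converge by \eqref{choice}. By Lemma~\ref{lem:prescribe} we can choose $a_1$ so that $L_1$ has eigenvalues $\lambda^s_j$, not necessarily distinct, with
\[
|\lambda_j^s+\lambda_{2,j}-6\mu_s|\le e^{-\mu_s^2}\qquad(j\le M_s).
\]

\textbf{Step 3. Failure of observability.} Fix $T$ and $K$. Let $s$ be large, and write $\mu=\mu_s$ and $k_s=\lfloor(M_s-1)/2\rfloor$, so that $k_s\log\mu\ge s\mu/13$. The constants below do not depend on $s$. Since $2k_s<M_s$, there is $f=\sum_{j\le M_s}c_j\phi_{2,j}$ with $\max|c_j|=1$ and $\ell L_2^kf=0$ for $k<k_s$. By Step 1, $|\ell L_2^kf|\le e^{C\mu}(5\mu)^k$ for all $k$. So \eqref{exp} and \eqref{coef} with $\varrho=5\mu^2$ give
\begin{equation}\label{tiny}
\sup_K|f|\le e^{C\mu}\mu^{-k_s}\le e^{C\mu-s\mu/13}.
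\end{equation}
Let $\varphi(x,y)=\sum_jc_j\theta(x,\lambda_j^s)\phi_{2,j}(y)$, with $\theta$ associated to $a_1$. For $t\le T$ we have $|\cO e^{-tP}\varphi-e^{-6\mu t}f|\le e^{C\mu-\mu^2}$. The right-hand side of \eqref{necobs} is therefore at most $e^{C\mu}(e^{-s\mu/13}+e^{-\mu^2})$.

On the other hand, integrate $e^{-TP}\varphi$ against $\phi_{2,j}(y)$, where $|c_j|=1$. By \eqref{mass} we get $\norm{e^{-TP}\varphi}_{L^1(\Omega)}\ge e^{-C\mu}$. Thus \eqref{necobs} with $p=1$ fails as $s\to\infty$.
\end{proof}

\section{Further results, remarks and open problems}\label{sec:further}

\subsection{Controllability without a spectral inequality}\label{sec:nospec}

Let $a_2$ be the coefficient just constructed. The function $f$ in \eqref{tiny} has frequencies at most $5\mu$ and satisfies $\norm f_2\ge1$. So $L_2$ admits no spectral inequality with constant $e^{C\mu}$ on any compact subinterval of $(0,1)$. Yet if we pair $a_2$ with $a_1(x)=x^{\alpha_1}$, $0\le\alpha_1<2$, then \eqref{H1}--\eqref{H3} hold and $T_*=0$. Under \eqref{K}, that system is null controllable in $H^{-1}_a(\Omega)$ from every set of positive measure.

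\subsection{Every minimal time occurs}

In \eqref{family} take $\nu_j=j^2$, with $b_j$ supported in $J_{j^2}$. The series in \eqref{H2} converges for this coefficient. The quantity $r\log(1/r)\int_{1/2}^{1-r}1/a$ is bounded, and it is at least $\frac12\log2$ at $r=2^{-j^2-1}$. By \eqref{kappa}, $0<\cT_1(a)<\infty$. Multiplying $a$ by a constant divides $\cT_1(a)$ by that constant. Using $J_{j^3}$ instead of $J_{j^2}$ gives $\cT_1(a)=\infty$. Hence every value in $[0,\infty]$ is the minimal time of a scalar equation with a continuous coefficient, already for $d=1$. Bounded data for the same equation can be controlled in any time.

\subsection{The gap condition for systems}

Without \eqref{H3}, the Kalman condition may be insufficient. Let $d=1$ and let $(\gamma_j)$ be dense in $(1,2)$. Apply Lemma~\ref{lem:prescribe} to the numbers $j^2$ and $j^2+\gamma_j$, with tolerances tending to zero. For each $J$, the differences $\lambda_k-\lambda_l$ with $l\ge J$ are then dense in $(1,2)$. By Baire's theorem there is $\gamma\in(1,2)$ that is not a difference of eigenvalues, and such that $|\lambda_k-\lambda_l-\gamma|<e^{-\lambda_l^2}$ for pairs $(k,l)$ with $l$ arbitrarily large.

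The matrices $A=\operatorname{diag}(0,\gamma)$ and $B=(1,1)^\top$ satisfy \eqref{K}. For $\varphi=(\theta(\cdot,\lambda_l),-\theta(\cdot,\lambda_k))^\top$, the observation is $e^{-\lambda_lt}-e^{-(\lambda_k-\gamma)t}=O(e^{-\lambda_l^2})$. By \eqref{mass}, $\norm{e^{-TP}\varphi}_1\ge e^{-\lambda_lT}/\lambda_l$. So \eqref{necobs} fails for every $T$.

\subsection{Open problems}

Three points are not settled here.

\begin{ques}
Suppose that \eqref{H1} holds and that the series in \eqref{H2} diverges for two coefficients. Which of these equations are null controllable? The proof of Theorem~\ref{thm:sharp}(ii) suggests that the additive structure of the two spectra matters.
\end{ques}

\begin{ques}
What happens for $L^2$ data at the critical time $T=T_*$?
\end{ques}

\begin{ques}
We do not estimate the cost of the control as $T\to0$. For power coefficients and $G=(0,T)\times\omega$ with $\omega$ open, it is at most $Ce^{C/T}$ \cite{HMT}. For which coefficients does this bound persist?
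\end{ques}

\appendix
\section{Appendix: completeness of the eigenfunctions}

We use the one-dimensional notation of Section~\ref{sec:1d}.

\begin{lemma}\label{lem:complete}
Let $\Phi$ be a bounded linear or antilinear functional on $L^\infty(0,1)$ that is continuous for bounded convergence. If $\Phi(\phi_k)=0$ for all $k$, then $\Phi=0$.
\end{lemma}

\begin{proof}
We may assume that $\Phi$ is linear. Let $h$ be bounded, with compact support in $(0,1)$. Let $W(z)=a\theta'\tilde\theta-a\tilde\theta'\theta$ be the Wronskian of the solutions issued from the two endpoints. For $z\notin\spec L$,
\[
W(z)\,(L-z)^{-1}h(x)=\tilde\theta(x,z)\int_0^x\theta(\cdot,z)h+\theta(x,z)\int_x^1\tilde\theta(\cdot,z)h .
\]
By Lemma~\ref{lem:ode}, $W$ is entire of exponential type zero, and so is the right-hand side, with values in $L^\infty(0,1)$. Thus $(L-z)^{-1}h$ is meromorphic with values in $L^\infty(0,1)$. Its principal part at $\lambda_k$, computed in $L^2$, is a multiple of $\phi_k$. Hence $F(z)=\Phi((L-z)^{-1}h)$ is entire. Being a quotient of two entire functions of exponential type zero, it has exponential type zero.

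The semigroup is contractive on $L^\infty$, so $|F(z)|\le C/|\Re z|$ for $\Re z<0$. By the Phragm\'en--Lindel\"of principle, an entire function of exponential type zero that is bounded on a line is constant. So $F=0$. As $z\to-\infty$, the functions $-z(L-z)^{-1}h$ converge boundedly to $h$, whence $\Phi(h)=0$. Finally, every bounded function is a bounded limit of compactly supported ones.
\end{proof}

\end{document}
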